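\documentclass[a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{observation}{Observation}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\eps}{\varepsilon}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\rk}{\operatorname{rank}}

\title{A Stable Barcode for Arbitrary Vector Fields:\\ Connection Matrices, Optimal Simplification, and Computation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The barcode of a scalar field is stable, tells how far the field is from simpler ones, and is computed by a matrix reduction. We construct a barcode with these three properties for every continuous vector field on a closed Riemannian manifold. The field may have closed orbits, chaos, or no finest Morse decomposition, and no Lyapunov function has to be chosen. The bar lengths are $1$-Lipschitz in the uniform norm. Our main result is that they solve a simplification problem exactly. Among all continuous fields closer than $\eps$, the least possible rank of the finest connection matrix is the number of bars of length at least $\eps$, and one field attains this minimum in all degrees at once. For an $L$-Lipschitz field on the flat $n$-torus, we compute the barcode to accuracy $O(\eta)$ from an optimal number $O((L/\eta)^n)$ of noisy samples, using one persistence reduction. For gradients of smooth functions, the new bar lengths and the classical ones bound each other by power laws. Finally, we show that a $C^\infty$ field can have $\eps^{-(n-2)+o(1)}$ bars of length at least $\eps$, whereas a $C^\infty$ gradient has only $\eps^{-o(1)}$.
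\end{abstract}

\section{Introduction}

A Morse decomposition splits a flow into finitely many isolated invariant sets, between which the flow runs one way~\cite{Co78}. Its connection matrix is a differential on the sum of their Conley indices, and the homology of this differential is that of the phase space~\cite{Fr89}. The rank of the matrix therefore counts pairs of generators that the flow has in excess of what topology requires. For the gradient of a Morse function, these pairs are the finite bars of persistence. Their lengths separate features from noise, and they move little when the function is perturbed~\cite{CEH07}. A general vector field has no function values with which to measure such a pair. It may also admit ever finer Morse decompositions, with ever larger ranks.

Algorithms have brought the two theories close together~\cite{HMS21,DLMS24}. Dey, Haas, and Lipi\'nski~\cite{DHL25} compute a connection matrix by a restricted form of the persistence algorithm. They also propose to compare vector fields by persistence, and define a barcode from a Morse decomposition together with a Lyapunov function. That barcode is stable under changes of the function. It depends on both choices, however, and its lengths do not measure how the pairs respond to changes of the field. Bannwart and Landi~\cite{BL24} define a barcode for generic gradient-like Morse--Smale fields, prove that it is continuous in the $C^1$ topology, and name fields with closed orbits as a case still to be treated. Well diagrams~\cite{EMP09,CPS12} are stable for all fields, but they concern only the zeros. Other barcodes follow Morse sets or their indices along a given sequence of combinatorial systems~\cite{DJKKLM19,DLS25}.

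In this work we attach a barcode to the vector field itself. We keep the pairs produced by persistence and change the way they are measured. The length of a pair is the smallest bound on a disturbance that lets trajectories travel back and forth between its two ends. We call the resulting lengths $\ell_{k,1}(v)\ge\ell_{k,2}(v)\ge\cdots$, one sequence for each degree $k$, the \emph{intensity barcode} of $v$. We prove the following.
\begin{itemize}
\item \textbf{Stability.} The lengths do not depend on any choices, and $|\ell_{k,j}(v)-\ell_{k,j}(w)|\le\|v-w\|$ for all continuous fields (Theorems~\ref{thm:stab} and~\ref{thm:struct}).
\item \textbf{Optimal simplification.} The number $\ell_{k,j}(v)$ is exactly the distance from $v$ to the fields whose connection matrices all have rank less than $j$ in degree $k$. A single perturbation is optimal for all $k$, in every dimension (Theorem~\ref{thm:main}). For scalar fields, optimal simplification is available on surfaces~\cite{BLW12}, while simplifying sublevel sets is already NP-hard in dimension three~\cite{ABDGL15}.
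\item \textbf{Computation.} On a flat torus the barcode is approximated, with a guaranteed error, from an optimal number of noisy samples by one matrix reduction (Theorem~\ref{thm:alg}).
\end{itemize}
We add two further results. For smooth gradients, the intensity barcode and the classical barcode control each other (Theorem~\ref{thm:grad}). For general fields, smoothness does not keep the barcode small (Theorem~\ref{thm:size}).

Measuring robustness by bounded disturbances is an established idea. Mutual reachability under bounded controls defines the control sets of Colonius and Kliemann~\cite{CK00}. Meyer and McGehee~\cite{MM20} use reachable sets to define the \emph{intensity} of an attractor, from which we take the name, and prove that the attractor continues under smaller perturbations. The lower bound in our simplification theorem rests on the same principle. Szymczak~\cite{Sz13} computes a hierarchy of Morse decompositions on surfaces for growing perturbation radii, and Yokoyama~\cite{Yo25} studies Morse graphs with finite errors. Our contribution is the barcode extracted from such a hierarchy in all degrees, together with the theorems above.

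\section{Background and overview}

Throughout, $M$ is a closed connected Riemannian manifold of dimension $n\ge1$. Vector fields are continuous unless we say otherwise, and $\|\cdot\|$ is the uniform norm. Homology is singular with $\ZZ_2$ coefficients, and $\beta_k=\dim H_k(M)$.

\subsection{Traps and Morse decompositions}\label{sec:traps}

A \emph{path} is a piecewise $C^1$ curve $\gamma$ defined on a compact interval of positive length, called its \emph{duration}. Its \emph{defect} for a field $v$ is $\max_t|\gamma'(t)-v(\gamma(t))|$, where one-sided derivatives are used at the breaks.

\begin{definition}[Trap]
An \emph{$\eps$-path} is a path of defect less than $\eps$. We write $x\to_\eps y$ if an $\eps$-path leads from $x$ to $y$. We write $x\sim_\eps y$ if $x=y$ or $x\to_\eps y\to_\eps x$. An \emph{$\eps$-trap} is an open set that no $\eps$-path leaves.
\end{definition}

\begin{observation}\label{obs:basic}
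Finite unions and intersections of $\eps$-traps are $\eps$-traps. Points with $x\sim_\eps y$ lie in the same $\eps$-traps. If $\|v-w\|\le\delta<\eps$, then an $\eps$-trap for $v$ is an $(\eps-\delta)$-trap for $w$.
\end{observation}

Fix smooth fields $Z_1,\dots,Z_p$ that span every tangent space, and put $\psi_s(x)=\exp_x(\sum s_iZ_i(x))$. For small $s\in\RR^p$, the map $\psi_s$ is a diffeomorphism, and $s\mapsto\psi_s(x)$ is a submersion for each $x$.

\begin{prop}[Steering]\label{prop:steer}
Given $v$, $a\ge0$, and $c,T>0$, there is $\sigma>0$ with the following property. Let $\gamma$ have defect at most $a$ and duration at least $T$, and let $x,y$ be within $\sigma$ of its initial and final points. Then some $(a+c)$-path leads from $x$ to $y$ and stays within distance $c$ of $\gamma$. If $v$ is Lipschitz, $a=0$, $T=1$, and $c\le1$, then $\sigma$ can be taken proportional to $c$.
\end{prop}
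\begin{proof}
Choose $s_0,s_1=O(\sigma)$ so that $\psi_{s_0}$ and $\psi_{s_1}$ move the endpoints of $\gamma$ to $x$ and $y$. Let $s(t)$ interpolate affinely between them. The path $\psi_{s(t)}(\gamma(t))$ has velocity $D\psi_{s(t)}\gamma'+O(\sigma/T)$. We have $\|D\psi_s\|\le 1+O(|s|)$. Moreover $D\psi_s\,v-v\circ\psi_s$ tends uniformly to zero with $s$, and is $O(|s|)$ if $v$ is Lipschitz. Both claims follow.
\end{proof}

In particular, the set of points reached by $\eps$-paths from any given set is open, so it is an $\eps$-trap.

\begin{definition}[Filtration and rank]
An \emph{$\eps$-filtration} is a chain $\cU$ of $\eps$-traps $\varnothing=U_0\subset U_1\subset\dots\subset U_q=M$. Its \emph{levels} are the sets $U_i\setminus U_{i-1}$. We put
\[
m_k(\cU)=\sum_i\dim H_k(U_i,U_{i-1}),\qquad
r_k(\cU)=\sum_i\dim\ker\big(H_k(U_{i-1})\to H_k(U_i)\big).
\]
\end{definition}

These numbers are finite by Proposition~\ref{prop:finite} below. The \emph{rank} $r_k(\cU)$ is the number of finite bars in the persistence module $H_k(U_\bullet)$. The exact sequences of the pairs give
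\begin{equation}\label{eq:morse}
m_k=\beta_k+r_k+r_{k-1},\qquad r_{-1}=0.
\end{equation}
Hence the $m_k$ determine the $r_k$. Inserting further traps into $\cU$ cannot decrease $r_k$, because $\dim\ker(g\circ f)\le\dim\ker f+\dim\ker g$.

We recall the dynamical meaning of these numbers. Let $w$ be Lipschitz with $\|w-v\|<\eps$. Its flow carries the closure of each $U_i$ into $U_i$. The maximal invariant subsets of the levels form a Morse decomposition for $w$, possibly with empty Morse sets, and their Conley indices are the groups $H_*(U_i,U_{i-1})$~\cite{Co78}. By~\eqref{eq:morse}, $r_k(\cU)$ is the rank of the part of any connection matrix that maps degree $k+1$ to degree $k$. Conversely, every Morse decomposition of a Lipschitz field, once ordered linearly, comes from a $\delta$-filtration for small $\delta$: take the sets reachable from its attractors, which shrink to these attractors as $\delta\to0$~\cite{MM20}. For a field that is merely continuous, we take trap filtrations as the definition of Morse decompositions.

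\subsection{Overview of the barcode}

\begin{definition}[Intensity barcode]
For $\eps>0$, let $N_k(v,\eps)$ be the largest rank $r_k(\cU)$ of an $\eps$-filtration for $v$. Put
\[
N_k(v,0)=\sup_{\eps>0}N_k(v,\eps),\qquad
\ell_{k,j}(v)=\sup\{\eps>0: N_k(v,\eps)\ge j\},
\]
with $\sup\varnothing=0$. The positive numbers among $\ell_{k,1}(v)\ge\ell_{k,2}(v)\ge\cdots$ are the lengths of the \emph{bars} of $v$ in degree $k$.
\end{definition}

All bars start at disturbance zero, so we identify a bar with its length. The total number of bars $N_k(v,0)$, which may be infinite, is the supremum of the ranks of connection matrices over all Morse decompositions of $v$. No bar is longer than $\|v\|$, since for $\eps>\|v\|$ every path becomes an $\eps$-path when traversed slowly.

\subsubsection*{Example}
On the round sphere with latitude $\vartheta$, add a rotation about the polar axis to the field $-h(\vartheta)\partial_\vartheta$, where $h(\vartheta)$ has the sign of $\vartheta$ away from the poles. The poles repel and the equator is an attracting closed orbit. Thus $(m_0,m_1,m_2)=(1,1,2)$ and $r_1=1$. An $\eps$-path can climb from the equator to a pole exactly when $\eps$ exceeds the maximum of $|h|$ on that hemisphere. As soon as one pole is reachable, the rank drops to zero. The barcode is a single bar in degree one, and its length is the smaller of the two maxima. The bar records the robustness of the closed orbit, whatever the speed of rotation.

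\section{Algebraic formulation}

\begin{prop}\label{prop:finite}
For each $\eps>0$, the sum $\sum_k m_k(\cU)$ is bounded over all $\eps$-filtrations $\cU$. If $v$ is Lipschitz, the bound is $O(\eps^{-n})$ as $\eps\to0$.
\end{prop}
\begin{proof}
Let $\varphi$ be the flow of a Lipschitz field within $\eps/2$ of $v$; use $v$ itself if it is Lipschitz. By steering, there is $\sigma>0$ such that every $\eps$-trap $U$ contains the $\sigma$-neighborhood of $\varphi_1(U)$. In the Lipschitz case $\sigma$ is proportional to $\eps$. Triangulate $M$ by $O(\sigma^{-n})$ simplices of diameter less than $\sigma$. Let $K_i$ be the union of the closed simplices that meet $\varphi_1(U_i)$, so that $\varphi_1(U_i)\subset K_i\subset U_i$. The flow is a homotopy from the identity of $(U_i,U_{i-1})$ to $\varphi_1$, and $\varphi_1$ factors through $(K_i,K_{i-1})$. Hence $\dim H_*(U_i,U_{i-1})$ is at most the number of simplices in $K_i\setminus K_{i-1}$. Now sum over $i$.
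\end{proof}

So $N_k(v,\eps)$ is finite and nonincreasing in $\eps>0$. Observation~\ref{obs:basic} gives
\begin{equation}\label{eq:inter}
N_k(w,\eps-\delta)\ge N_k(v,\eps)\qquad\text{whenever }\|v-w\|\le\delta<\eps .
\end{equation}
Applying this in both directions proves stability.

\begin{theorem}\label{thm:stab}
For all fields $v,w$ and all $k,j$, we have $|\ell_{k,j}(v)-\ell_{k,j}(w)|\le\|v-w\|$.
\end{theorem}

\paragraph{Comparing filtrations}
Next we identify the filtrations of maximal rank. Fix $c>0$ and a Lipschitz field $u$ with $\|u-v\|<c/2$. Let $\varphi$ be its flow, and let $R$ be the union of its $\omega$-limit sets. If $p\in\omega(x)$, then the orbit of $x$ passes arbitrarily close to $p$ at arbitrarily late times. By steering, $x\to_c p$. For the same reason there is $\sigma>0$, independent of $p\in R$, such that any two points within $\sigma$ of $p$ are joined by a $c$-path. In particular $p\to_c p$, and $R$ splits into finitely many $\sim_c$-classes.

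\begin{prop}\label{prop:compare}
Let $\cU$ and $\cV$ be $c$-filtrations. Suppose that any two points of $R$ on the same level of $\cU$ are on the same level of $\cV$. Then $r_k(\cV)\le r_k(\cU)$ for all $k$.
\end{prop}
\begin{proof}
First, let $B\subset A$ be $c$-traps with $A\cap R=B\cap R$. For $x\in A$ we have $\omega(x)\subset A\cap R\subset B$, so the orbit of $x$ enters $B$ and remains there. Every compact subset of $A$ is therefore carried into $B$ by some $\varphi_t$. This gives $H_*(A,B)=0$.

Now we follow the proof of Schreier's refinement theorem. Refine $\cU$ and $\cV$ to $c$-filtrations $\cU'$ and $\cV'$, with terms
\[
U_{ij}=U_{i-1}\cup(U_i\cap V_j),\qquad V_{ji}=V_{j-1}\cup(V_j\cap U_i)
\]
in lexicographic order. By excision for open sets, both $H_*(U_{ij},U_{i,j-1})$ and $H_*(V_{ji},V_{j,i-1})$ are isomorphic to
\[
H_*\big(U_i\cap V_j,\ (U_{i-1}\cap V_j)\cup(U_i\cap V_{j-1})\big).
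\]
So $\cU'$ and $\cV'$ have the same numbers $m_k$, and hence the same ranks. The set $U_{ij}\setminus U_{i,j-1}$ is the intersection of level $i$ of $\cU$ with level $j$ of $\cV$. For fixed $i$, it meets $R$ for at most one $j$. For all other $j$, the inclusion $U_{i,j-1}\subset U_{ij}$ is a homology isomorphism by the first paragraph. Thus $r_k(\cU)=r_k(\cU')=r_k(\cV')\ge r_k(\cV)$.
\end{proof}

\begin{prop}\label{prop:classes}
Let $\eps\ge c$. Some $\eps$-filtration has levels that cut $R$ exactly into its $\sim_\eps$-classes. Every $c$-filtration $\cU$ with this property satisfies $r_k(\cU)=N_k(v,\eps)$ for all $k$.
\end{prop}
\begin{proof}
Number the classes $R_1,\dots,R_q$ so that an $\eps$-path from $R_i$ to $R_j$ forces $j\le i$. For $i<q$, let $U_i$ be the set reached by $\eps$-paths from $R_1\cup\dots\cup R_i$, and let $U_q=M$. Then $U_i\cap R=R_1\cup\dots\cup R_i$, which proves the first claim. No $\eps$-filtration separates two points of one class. By Proposition~\ref{prop:compare}, the filtration just built has maximal rank in every degree. The same proposition, applied in both directions, gives the second claim.
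\end{proof}

Given $\eps$, choose $c<\eps$. The partition of $R$ into $\sim_\eps$-classes is witnessed by finitely many paths between $\sim_c$-classes, each of defect less than $\eps$. So it does not change when $\eps$ is slightly decreased. It follows that
\begin{equation}\label{eq:left}
N_k(v,\eps')=N_k(v,\eps)\ \text{ for $\eps'<\eps$ close to $\eps$},\qquad
N_k(v,\eps)=\#\{j:\ell_{k,j}(v)\ge\eps\}.
\end{equation}
Proposition~\ref{prop:classes} and~\eqref{eq:morse} also give a persistent form of the Morse inequalities.

\begin{corollary}
Every Lipschitz field $w$ with $\|w-v\|<\eps$ has a Morse decomposition whose Conley indices have total dimension $\beta_k+N_k(v,\eps)+N_{k-1}(v,\eps)$ in each degree $k$.
\end{corollary}

\paragraph{One filtration for all scales}
The whole barcode above $c$ can be read from a single persistence pairing.

\begin{observation}\label{obs:order}
Let $G_1\subset\dots\subset G_t$ be directed graphs on one finite vertex set. The vertices have a linear order such that, for every $i$, each strong component of $G_i$ is an interval, and every arc of $G_i$ between different components points to the earlier one.
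\end{observation}

Indeed, sort the components of $G_t$ topologically, then sort the components of $G_{t-1}$ inside each of them, and so on. An arc of $G_i$ is respected at the first stage that separates its ends, since it belongs to the graph of that stage.

Apply this to the relations $\to_\eps$, $\eps\ge c$, on the $\sim_c$-classes of $R$. Let $R_1,\dots,R_q$ be the resulting order, and let $\cU$ be the $c$-filtration built from it as in Proposition~\ref{prop:classes}.

\begin{theorem}\label{thm:struct}
To a finite bar of $H_k(U_\bullet)$ that is born at $U_i$ and dies at $U_{i'}$, assign the length $\max\{\eps\ge c: R_i\not\sim_\eps R_{i'}\}$. These lengths are exactly the bars of $v$ in degree $k$ of length at least $c$.
\end{theorem}
\begin{proof}
The maximum exists because an $\eps$-path is also an $\eps'$-path for some $\eps'<\eps$. Fix $\eps\ge c$, and keep only those $U_j$ for which $R_j$ is last in its $\sim_\eps$-class. By Proposition~\ref{prop:classes}, this coarser filtration has $N_k(v,\eps)$ finite bars in degree $k$. The bar $[i,i')$ contributes one of them exactly when it contains a kept index. Since classes are intervals, this means $R_i\not\sim_\eps R_{i'}$. Now use~\eqref{eq:left}.
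\end{proof}

\section{Optimal simplification}

To remove the short bars, one field has to realize many closed $\eps$-paths, although these may cross or overlap. We resolve the conflicts by averaging the paths into a divergence-free field, in the manner of Sullivan's structure cycles~\cite{Su76}.

\begin{prop}\label{prop:average}
Let $\gamma_1,\dots,\gamma_q$ be closed $a$-paths for $v$, each with finitely many marked points, and let $\delta>0$. There is a field $z$ with $\|z-v\|\le a$ such that any two marked points of the same $\gamma_i$ are joined by a $\delta$-path for $z$.
\end{prop}
\begin{proof}
Put $\gamma_{i,s}=\psi_s\circ\gamma_i$. Let $\kappa\ge0$ be a smooth bump function on $\RR^p$ with $\kappa(0)>0$. Take its support so small that $\gamma_{i,s}$ is an $a$-path for every $s$ in it. Define a function $\rho$ and a field $J$ by requiring, for all test functions $g$ and test fields $\xi$,
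\[
\int_M g\rho=\sum_i\iint g(\gamma_{i,s}(t))\,\kappa(s)\,ds\,dt,\qquad
\int_M\langle\xi,J\rangle=\sum_i\iint\langle\xi(\gamma_{i,s}(t)),\gamma_{i,s}'(t)\rangle\,\kappa(s)\,ds\,dt .
\]
For fixed $t$, the inner integrals are push-forwards of smooth compactly supported densities under a submersion. They depend continuously on $(\gamma_i(t),\gamma_i'(t))$ in the $C^\infty$ topology. So $\rho$ and $J$ are smooth, and $\rho>0$ on each $\gamma_i$. The bound on the defects gives $|J-\rho v|\le a\rho$. Taking $\xi=\nabla g$ and using that the paths are closed gives $\operatorname{div}J=0$.

On the open set $\Omega=\{\rho>0\}$, the smooth field $y=J/\rho$ satisfies $|y-v|\le a$. The flow of $J$ preserves volume and fixes the complement of $\Omega$. By Poincar\'e recurrence, its recurrent points are dense in $\Omega$. Their orbits are reparametrized orbits of $y$, and the time of $y$ is $\int\rho\,dt$, which diverges along them. So for each $x\in\Omega$ there are arbitrarily long orbit segments of $y$ in $\Omega$ that begin and end arbitrarily close to $x$.

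Choose a smooth field on $M$ that equals $y$ near $x$. Apply Proposition~\ref{prop:steer}, for this field, to initial and final pieces of such a segment of a fixed short duration. It follows that any two points close enough to $x$ are joined by a $\delta$-path for $y$ inside $\Omega$. By connectedness, the same holds for any two points in one component of $\Omega$, and so for any two points of one $\gamma_i$.

Choose such a path for each ordered pair of marked points on the same $\gamma_i$. Let $\chi:M\to[0,1]$ be continuous, compactly supported in $\Omega$, and equal to $1$ on these finitely many paths. Then $z=\chi y+(1-\chi)v$ is as required.
\end{proof}

The field $z$ may oscillate rapidly and so have new long bars of its own. We therefore move only a third of the way towards it. After such a step, every trap that matters is still a trap for $v$.

\begin{prop}\label{prop:descent}
For every $v$ and $\eps>0$, there is $w$ with $\|w-v\|\le\eps/3$ and $N_k(w,2\eps/3)\le N_k(v,\eps)$ for all $k$.
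\end{prop}
\begin{proof}
Take $c=\eps/3$, and let $R$ be the associated set for $v$. Mark one point in each $\sim_c$-class of $R$. For each $\sim_\eps$-class, choose a closed $\eps$-path through all its marked points. These finitely many paths are $a$-paths for some $a<\eps$. Let $z$ be given by Proposition~\ref{prop:average} with $\delta=2(\eps-a)/3$, and put $w=v+(z-v)/3$.

We have $\|w-v\|\le\eps/3$ and $\|w-z\|\le2a/3$. So every $\delta$-path for $z$ is a $(2\eps/3)$-path for $w$.

Let $\cV$ be a $(2\eps/3)$-filtration for $w$. It does not separate marked points of the same $\sim_\eps$-class. By Observation~\ref{obs:basic} it is a $c$-filtration for $v$, so it does not separate any point of $R$ from the marked point of its $\sim_c$-class. Thus each $\sim_\eps$-class of $R$ lies on one level of $\cV$. Propositions~\ref{prop:compare} and~\ref{prop:classes} give $r_k(\cV)\le N_k(v,\eps)$.
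\end{proof}

\begin{theorem}\label{thm:main}
Let $v$ be a continuous vector field on $M$ and let $\eps>0$. Then
\[
\min_{\|w-v\|<\eps}N_k(w,0)=N_k(v,\eps),
\]
where $w$ ranges over continuous fields, and one field $w$ attains the minimum for all $k$. Consequently
\[
\ell_{k,j}(v)=\inf\{\,\|w-v\| : N_k(w,0)<j\,\}.
\]
\end{theorem}
\begin{proof}
By~\eqref{eq:inter}, every $w$ with $\|w-v\|<\eps$ has $N_k(w,0)\ge N_k(v,\eps)$.

For the converse, use~\eqref{eq:left} to choose $\eps_0<\eps$ with $N_k(v,\eps_0)=N_k(v,\eps)$ for all $k$. Put $\eps_i=(2/3)^i\eps_0$ and $v_0=v$. Proposition~\ref{prop:descent} yields fields $v_i$ with
\[
\|v_{i+1}-v_i\|\le\eps_i/3,\qquad N_k(v_{i+1},\eps_{i+1})\le N_k(v_i,\eps_i).
\]
They converge uniformly to a field $w$ with $\|w-v_i\|\le\eps_i$. In particular $\|w-v\|<\eps$. By~\eqref{eq:inter},
\[
N_k(w,2\eps_i)\le N_k(v_i,\eps_i)\le N_k(v,\eps)
\]
for all $i$ and $k$. Letting $i\to\infty$ gives $N_k(w,0)\le N_k(v,\eps)$.

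Finally, the open $\eps$-ball about $v$ contains a field with $N_k(w,0)<j$ exactly when $N_k(v,\eps)<j$. By~\eqref{eq:left}, this happens exactly when $\eps>\ell_{k,j}(v)$.
\end{proof}

The theorem characterizes the barcode. Among all $1$-Lipschitz functions of $v$ that vanish when no connection matrix has rank at least $j$ in degree $k$, the function $\ell_{k,j}$ is the largest. Note that the simplification merges Morse sets and need not remove zeros or closed orbits. Also, the minimizer we construct is only continuous. Smoothing it and applying Theorem~\ref{thm:stab} gives the following.

\begin{corollary}\label{cor:smooth}
For all $\eps,\delta>0$ there is a smooth field $w$ with $\|w-v\|<\eps$ that has at most $N_k(v,\eps)$ bars of length at least $\delta$ in each degree $k$.
\end{corollary}

\section{Algorithm}

In this section $M=\RR^n/\ZZ^n$, and constants in $O(\cdot)$ may depend on $n$. The field $v$ is $L$-Lipschitz with $L\ge1$ and $\|v\|\le1$, and $\varphi$ is its flow. We fix an accuracy $\eta$ such that $1/\eta$ is an integer at least $100$, and put $T=1/L$ and $\tau=\eta T$.

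We use two grids. The \emph{sample grid} $Y$ is a regular grid whose cubes have diameter between $\eta T/2$ and $\eta T$. It has $P=\Theta((L/\eta)^n)$ points and carries the Freudenthal triangulation $K$. The \emph{fine grid} $X\supset Y$ is obtained by dividing each edge into $1/\eta$ parts, so its cubes have diameter at most $\eta\tau$. The input consists of vectors $\tilde v(y)$, $y\in Y$, with $|\tilde v(y)-v(y)|\le\eta$. We extend $\tilde v$ to $X$ by the nearest sample, with error at most $2\eta$.

Give the pair $(x,x')\in X^2$ the \emph{weight} $|(x'-x)/\tau-\tilde v(x)|$, where $x'-x$ is the shortest representative. The \emph{thresholds} are the multiples of $\eta$ in $[200\eta,2]$. For a threshold $\eps$, let $G_\eps$ be the directed graph of pairs of weight less than $\eps$. Its arcs have length at most $4\tau$. An \emph{Euler step} moves $x$ to a point of $X$ nearest to $x+\tau\tilde v(x)$, and has weight at most $\eta$. Strong components of such graphs are a standard model of recurrence~\cite{KMV05}. Their unions need not be traps for the flow, and we correct for this by taking the image of one filtration in another.

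\medskip
\noindent\textbf{Algorithm} {\sc IntBar}
\begin{enumerate}
\item Order $X$ as $x_1,x_2,\dots$ by Observation~\ref{obs:order}, applied to the graphs $G_\eps$.
\item For each $y\in Y$, let $y^+$ be the point reached from $y$ by $2/\eta$ Euler steps.
\item Let $A_i$ be the subcomplex of $K$ spanned by the vertices $y\in\{x_1,\dots,x_i\}$. Let $B_i$ be the subcomplex spanned by the vertices $y$ such that $y$ or $y^+$ is in $\{x_1,\dots,x_i\}$.
\item Compute the finite bars $[i,i')$ of the module $\operatorname{im}(H_k(A_i)\to H_k(B_i))$ for all $k$.
\item For each such bar, output the largest threshold $\eps$ at which $x_i$ and $x_{i'}$ lie in different strong components of $G_\eps$. Discard the bar if there is none.
\end{enumerate}

Step 4 is one reduction of the boundary matrix of $K$, with rows ordered by $A_\bullet$ and columns ordered by $B_\bullet$~\cite{CEHM09,BS23}.

\subsection{Correctness}

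\begin{prop}\label{prop:grid}
The following hold for every threshold $\eps$.
\begin{enumerate}
\item[(a)] Moving each endpoint of a path of duration at least $T$ by at most $s\eta T$ can be done while raising the defect by at most $3s\eta$ and keeping the duration.
\item[(b)] An arc of $G_\eps$ of weight $\omega$, traversed straight in time $\tau$, has defect at most $\omega+6\eta$.
\item[(c)] If a path of duration at least $T$ and defect $a<\eps-11\eta$ leads from $x\in X$ to $x'\in X$, then so does a walk in $G_\eps$.
\item[(d)] If $y\in Y$ and $|y-p|\le\eta T$, then $|y^+-\varphi_{2T}(p)|\le53\eta T$.
\end{enumerate}
\end{prop}
\begin{proof}
For (a), add an offset that is affine in time. The velocity changes by at most $2s\eta$, and the value of $v$ by at most $s\eta$.

For (b), along the segment $v$ differs from $\tilde v(x)$ by at most $2\eta+4L\tau=6\eta$.

For (c), the speed is at most $3$. Slow the path by a factor at most $1+\eta$ so that its duration is a multiple of $\tau$. This adds at most $3\eta$ to the defect. Let $p_i$ be its position at time $i\tau$. Then $(p_{i+1}-p_i)/\tau$ is within $a+6\eta$ of $v(p_i)$. Round each $p_i$ to $X$. The difference quotients change by at most $2\eta$, and $v(p_i)$ is within $3\eta$ of $\tilde v$ at the rounded point. So all weights are at most $a+11\eta$.

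For (d), the Euler walk is a path of duration $2T$ and defect at most $7\eta$ by (b). Gronwall's inequality bounds the distance by $(e^2+7(e^2-1))\eta T<53\eta T$.
\end{proof}

Fix a threshold $\eps$ and put $\delta=\eps-12\eta\ge188\eta$. Call $i$ a \emph{cut} if $x_i$ is last in its strong component of $G_\eps$. For a cut $i$, no arc of $G_\eps$ leaves $S_i=\{x_1,\dots,x_i\}$. In particular, $B_i$ is spanned by the vertices $y$ with $y^+\in S_i$. Let $U_i$ be the set reached by $\delta$-paths from $S_i$. By Proposition~\ref{prop:grid}(c),
\begin{equation}\label{eq:land}
\text{a $\delta$-path of duration at least $T$ that starts in $U_i$ and ends in $X$ ends in $S_i$.}
\end{equation}
By Proposition~\ref{prop:grid}(a), every point of $M$ is reached by a $\delta$-path from $X$. So the sets $U_i$, for cuts $i$, form a $\delta$-filtration $\cU$.

\begin{prop}\label{prop:image}
The module $\operatorname{im}(H_k(A_i)\to H_k(B_i))$, restricted to the cuts, is isomorphic to the module $H_k(U_i)$.
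\end{prop}
\begin{proof}
We claim that, for every cut $i$,
\[
\varphi_T(U_i)\subset A_i\subset\varphi_{-T}(U_i)\subset B_i\subset\varphi_{-3T}(U_i).
\]
Each inclusion follows by moving an endpoint of an orbit segment of duration $T$, as in Proposition~\ref{prop:grid}(a). We move it by at most $53\eta T$, so the result has defect at most $159\eta<\delta$. By a \emph{vertex of $p$} we mean a vertex of the smallest simplex containing $p$.
\begin{enumerate}
\item Let $p\in U_i$. A $\delta$-path of duration $T$ leads from $p$ to each vertex of $\varphi_T(p)$. By~\eqref{eq:land} these vertices are in $S_i$, so $\varphi_T(p)\in A_i$.
\item Let $p\in A_i$. A $\delta$-path leads from a vertex of $p$, which is in $S_i$, to $\varphi_T(p)$. So $\varphi_T(p)\in U_i$.
\item Let $\varphi_T(p)\in U_i$ and let $y$ be a vertex of $p$. By Proposition~\ref{prop:grid}(d), a $\delta$-path of duration $T$ leads from $\varphi_T(p)$ to $y^+$. By~\eqref{eq:land} we get $y^+\in S_i$, so $p\in B_i$.
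\item Let $p\in B_i$ and let $y$ be a vertex of $p$. By Proposition~\ref{prop:grid}(d), a $\delta$-path leads from $y^+\in S_i$ to $\varphi_{3T}(p)$. So $\varphi_{3T}(p)\in U_i$.
\end{enumerate}
Since $U_i$ is forward invariant, the inclusions between the sets $\varphi_t(U_i)$ are homotopy equivalences. Hence $H_k(A_i)\to H_k(\varphi_{-T}(U_i))$ is onto, and $H_k(\varphi_{-T}(U_i))\to H_k(B_i)$ is injective. The image is therefore $H_k(\varphi_{-T}(U_i))\cong H_k(U_i)$, and these identifications commute with the inclusions for increasing $i$.
\end{proof}

\begin{prop}\label{prop:count}
The number of outputs in degree $k$ that are at least $\eps$ lies between $N_k(v,\eps+6\eta)$ and $N_k(v,\eps-12\eta)$.
\end{prop}
\begin{proof}
A finite bar $[i,i')$ gives an output at least $\eps$ exactly when it contains a cut. By Proposition~\ref{prop:image}, the number in question is $r_k(\cU)$. Since $\cU$ is a $\delta$-filtration, $r_k(\cU)\le N_k(v,\eps-12\eta)$.

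For the other bound, define $R$ using $u=v$ and $c=\delta$. Let $p\in R$, and let $x\in X$ be nearest to $p$. Some orbit segment of duration at least $T$ has both ends within $\eta T$ of $p$. Moving its ends gives paths from $p$ to $x$ and from $x$ to $p$, of duration at least $T$ and defect at most $6\eta$. By~\eqref{eq:land}, $p\in U_i$ if and only if $x\in S_i$.

Thus two points of $R$ on the same level of $\cU$ have their nearest grid points in the same strong component of $G_\eps$. By Proposition~\ref{prop:grid}(b), the two points are $\sim_{\eps+6\eta}$-equivalent. No $(\eps+6\eta)$-filtration separates them, so Proposition~\ref{prop:compare} gives $N_k(v,\eps+6\eta)\le r_k(\cU)$.
\end{proof}

\begin{theorem}\label{thm:alg}
Let $\tilde\ell_{k,1}\ge\tilde\ell_{k,2}\ge\cdots$ be the outputs of {\sc IntBar} in degree $k$, padded with zeros. Then $|\tilde\ell_{k,j}-\ell_{k,j}(v)|\le206\eta$ for all $k$ and $j$. The algorithm uses $P=O((L/\eta)^n)$ samples, reduces one matrix of order $O(P)$, and takes $O(P^3/\eta)$ arithmetic operations in total. As $\eta\to0$, every deterministic algorithm with error $O(\eta)$ needs $\Omega((L/\eta)^n)$ samples.
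\end{theorem}
\begin{proof}
Proposition~\ref{prop:count} gives $\ell_{k,j}\ge\tilde\ell_{k,j}-12\eta$. If $\ell_{k,j}\ge206\eta$, apply it to the largest threshold not exceeding $\ell_{k,j}-6\eta$. This gives $\tilde\ell_{k,j}\ge\ell_{k,j}-7\eta$. If $\ell_{k,j}<206\eta$, we use $\tilde\ell_{k,j}\ge0$.

The grid $X$ has $P\eta^{-n}$ points, each of outdegree $O(\eta^{-n})$, and $\eta^{-n}=O(P)$. So each of the $O(1/\eta)$ graphs has $O(P^3)$ arcs, and its components are found and sorted in linear time. The reduction costs $O(P^3)$, and the other steps cost less.

For the lower bound, fix a compactly supported smooth field $g$ on the unit ball with two hyperbolic sinks and Lipschitz constant at most $1$. Small balls about the sinks are disjoint $c_0$-traps for some $c_0>0$. Run an algorithm on $v=0$. For any constant $C$, if it reads a sufficiently small multiple of $(L/\eta)^n$ samples, then it misses a ball of radius $\varrho=C\eta/L$. Place the field $L\varrho\,g(x/\varrho)$ in that ball. The samples do not change, but now $\ell_{0,1}\ge c_0C\eta$, whereas $v=0$ has no bars.
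\end{proof}

\section{Comparison with persistence of scalar fields}

\subsection{Gradient fields}

Let $\lambda_{k,1}\ge\lambda_{k,2}\ge\cdots$ be the lengths of the finite bars in the sublevel set persistence of a function $f$, padded with zeros. Write $\ell_{k,j}=\ell_{k,j}(-\nabla f)$. The first sequence measures heights and the second measures slopes, but each controls the other.

\begin{theorem}\label{thm:grad}
Let $f$ be of class $C^\nu$ for an integer $\nu>n$, and let $L>0$ bound its Hessian. There is a constant $C$, depending on $f$, such that for all $k$ and $j$,
\[
\ell_{k,j}^{\,2}/L\ \le\ \lambda_{k,j}\ \le\ C\,\ell_{k,j}^{\,(\nu-n)/(\nu-1)} .
\]
\end{theorem}
\begin{proof}
For the upper bound we use Yomdin's quantitative Sard theorem~\cite{Yo83}: the compact set $E=f(\{|\nabla f|\le\eps\})$ has measure at most $C\eps^{(\nu-n)/(\nu-1)}$. If $t\notin E$, then $f$ strictly decreases along $\eps$-paths at the level $t$, so $\{f<t\}$ is an $\eps$-trap. Suppose $\lambda_{k,j}>C\eps^{(\nu-n)/(\nu-1)}$. Then each of the $j$ longest finite bars contains such a value $t$ in its interior. These sublevel sets give an $\eps$-filtration of rank at least $j$, so $\ell_{k,j}\ge\eps$. Taking $\eps>\ell_{k,j}$ and letting $\eps$ decrease to $\ell_{k,j}$ proves the bound.

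For the lower bound, both sequences are stable, so by $C^2$ approximation we may assume that $-\nabla f$ is Morse--Smale. Let $\eps=\ell_{k,j}>0$, and let $\cU$ be an $\eps$-filtration with $r_k(\cU)\ge j$. Let $\partial$ be the Morse differential, and let $\partial^0$ keep only its entries between critical points on the same level of $\cU$. The Conley index of a level is the homology of its block of $\partial^0$~\cite{Sa90}. By~\eqref{eq:morse},
\[
r_k(\cU)=\rk\partial_{k+1}-\rk\partial^0_{k+1}.
\]

An orbit joining critical points on different levels crosses the boundary of some $U_i$. There $|\nabla f|\ge\eps$, for otherwise the constant path is an $\eps$-path, and by steering all nearby points are $\sim_\eps$-equivalent. The function $|\nabla f|$ is $L$-Lipschitz and vanishes at both ends of the orbit. So $f$ drops by at least $\delta=\eps^2/L$ along it.

We now weight the matrices, as in~\cite{UZ16}. Let $\Lambda$ be the ring of finite sums of symbols $t^a$, with real $a\ge0$ and coefficients in $\ZZ_2$. Multiply the entry from $p$ to $q$ in $\partial_{k+1}$ and $\partial^0_{k+1}$ by $t^{f(p)-f(q)}$, and call the results $D$ and $D^0$. Then $D\equiv D^0$ modulo $t^\delta$. Row and column additions that respect the order of $f$ are invertible over $\Lambda$. They bring $D$ to a diagonal form whose nonzero entries are $t^\lambda$, one for each finite bar, of length $\lambda$, in degree $k$. Hence the number of bars with $\lambda<\delta$ is the least number of generators of the column module of $D$ over the local ring $\Lambda/(t^\delta)$. The same reduction shows that the column module of $D^0$ has $\rk\partial^0_{k+1}$ generators. So at least $\rk\partial_{k+1}-\rk\partial_{k+1}^0\ge j$ bars have length at least $\delta$.
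\end{proof}

\subsection{Size of the barcode}

A $C^\nu$ function with $\nu$ large has $O(\delta^{-n/\nu})$ bars longer than $\delta$~\cite{BPPPSS}. With Theorem~\ref{thm:grad}, this gives $N_k(-\nabla f,\eps)\le\eps^{-o(1)}$ for $f\in C^\infty$. Nothing of this kind holds for general fields: the exponent $n$ in Proposition~\ref{prop:finite} cannot be lowered by more than two. Our construction is a stack machine, realized by a piecewise affine map as in Moore's generalized shifts~\cite{Mo91}. It stores words in the digits of the coordinates and removes the noise from one coordinate at a time.

\begin{theorem}\label{thm:size}
If $n\ge3$, there is a $C^\infty$ field $v$ on $M$ with
\[
\liminf_{\eps\to0}\frac{\log N_0(v,\eps)}{\log(1/\eps)}\ge n-2 .
\]
\end{theorem}
\begin{proof}
\emph{The map.} Let $d=n-1$, $b\ge2$, $B=2b+3$, and $e=1/(2B)$. For $a=0,\dots,b-1$, put $\iota_a(x)=(x+2a+2)/B$ and $I_a=\iota_a([0,1])$. Also put $I_*=[0,1/B]$. These intervals are disjoint. Encode a word $a_1\cdots a_s$ by the number $\iota_{a_1}\circ\dots\circ\iota_{a_s}(e)$, so that $e$ encodes the empty word. Each code lies in one of the intervals, at distance at least $\mu=1/(2B^2)$ from its ends. On $b+1$ boxes in $[0,1]^d$, define
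\[
g(x)=\begin{cases}
(\iota_a(x_1),\ \iota_a^{-1}(x_2),\ x_3,\dots,x_d)&\text{if }x_2\in I_a,\\
(e\pm(x_2-e)/2,\ x_3,\dots,x_d,\ x_1)&\text{if }x_2\in I_*.
\end{cases}
\]
The sign is chosen to preserve orientation. The image boxes are disjoint, since their first coordinates lie in different intervals. As $d\ge2$, the disk theorem and isotopy extension~\cite[Chapter 8]{Hi76} extend $g$ to the time-one map of a compactly supported smooth time-dependent field on $\RR^d$.

\emph{Periodic orbits.} Start with $x_1=e$ and with $x_2,\dots,x_d$ encoding words of length $s\ge1$. A \emph{round} of $s+1$ steps moves the word in $x_2$, reversed, to the last coordinate, shifts the other words down, and restores $x_1=e$. After $2(d-1)$ rounds the point returns. This gives at least $b^{(d-1)s}/(2d)$ periodic orbits.

\emph{Noise.} Follow one coordinate of a tangent vector along such an orbit. In one round it is multiplied by $B^s$ and then by $\pm1/2$. In the next round it is multiplied by $B^{-s}$, and then it is unchanged for $d-2$ rounds. So, in the maximum norm, the derivative over any $t$ steps is at most $B^s2^{-\lfloor t/(d(s+1))\rfloor}$. The sum of these bounds over $t\ge0$ is $2d(s+1)B^s$.

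Consider a pseudo-orbit that starts on the periodic orbit and has errors at most $\alpha=\mu/(4d(s+1)B^s)$. By induction it stays within $\mu/2$ of the periodic orbit, and hence in the same boxes, where $g$ is affine. Suppose that pseudo-orbits from two of our periodic orbits reach a common point. Continue both by the true orbit of that point. Then, at suitable phases, the two periodic orbits visit the same boxes forever. The bound on the derivative makes them converge to each other, so they coincide.

\emph{The flow.} Suspend $g$ to a field on $S^1\times D$, where $D$ is a large ball. Embed $S^1\times D$ in a coordinate ball of $M$, and extend the field by a cutoff. By Gronwall's inequality, the successive returns of an $\eps$-path to the section form a pseudo-orbit with errors $O(\eps)$. So there is $c_b>0$ such that, for $\eps\le c_bB^{-s}/s$, the sets reached by $\eps$-paths from our closed orbits are pairwise disjoint $\eps$-traps. Let $U$ be their union. Since $M$ is connected, the filtration $\varnothing\subset U\subset M$ has $r_0\ge b^{(d-1)s}/(2d)-1$. Choosing $s$ maximal for each $\eps$ shows that the lower limit in the theorem is at least $(n-2)\log b/\log(2b+3)$.

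Finally, carry out this construction for all $b$ in disjoint coordinate balls. Multiply the fields by positive constants so small that their sum converges in $C^\infty$. The estimate for each $b$ uses only paths inside its own ball, and rescaling the field changes only $c_b$. Now let $b\to\infty$.
\end{proof}

In particular, for $n\ge3$ the size of the output of any algorithm that lists the bars must grow polynomially in $1/\eta$, even for one fixed smooth field.

\section{Conclusions}

Every continuous vector field on a closed Riemannian manifold has a stable barcode, whose lengths are the exact distances to fields with smaller connection matrices. On flat tori this barcode is computable from samples by one persistence reduction. It gives a way to compare vector fields that involves no choice of Morse decomposition or Lyapunov function. It also shows that artifacts of an approximation with error $\eta$ can only produce bars of length $O(\eta)$.

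Several questions remain. We have not shown that the minimizer in Theorem~\ref{thm:main} can be taken smooth; Corollary~\ref{cor:smooth} leaves arbitrarily short bars. The largest growth exponent of the barcode of a smooth field lies between $n-2$ and $n$, and we have not determined it. Finally, we have not implemented {\sc IntBar} or optimized its constants.

\end{document}
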